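\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{nosep,label=(\roman*)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TSP}{\mathrm{TSP}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\spr}{\mathrm{spread}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\title{Beating $5/2$ for TSP with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Traveling Salesman Problem with release dates, no city can be served before its release date, and the goal is to finish as early as possible. Waiting for the last release and then following a Christofides tour is a $5/2$-approximation. To our knowledge, the only improvement in general metrics so far is the tiny one inherited from TSP. We give a deterministic polynomial-time $(7/3+\eps)$-approximation algorithm for every fixed $\eps>0$. It handles closed tours, paths, and service times.

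For the online version with return to the origin, we give a polynomial-time $(5/2+\eps)$-competitive algorithm. The best previous polynomial-time ratio that we know of is $(7+\sqrt{13})/4\approx2.651$, due to Ascheuer, Krumke, and Rambau.

Our starting point is the recursive dynamic program with which Traub, Vygen, and Zenklusen reduced Path TSP to TSP. We extend it to solutions that are divided into time slots, and use it to reduce to instances whose diameter is negligible compared with the optimum. On those instances, a new construction moves a third of a Christofides tour into the idle time and saves part of its length in the remaining route.
\end{abstract}

\section{Introduction}

One of the simplest ways to introduce time into the Traveling Salesman Problem (TSP) is to let the cities become available one after another. In \emph{TSP with release dates} we are given a finite metric space $(V,\ell)$, a start $s\in V$, an end $t\in V$, and a release date $r_v\ge0$ for each $v\in V$. A salesman is at $s$ at time $0$, travels at unit speed, and may wait. He has to be at each vertex $v$ at some time not earlier than $r_v$, and then finish at $t$. We minimize the finishing time, called the \emph{makespan}. The case $s=t$ is the closed version. The problem is also known as single vehicle scheduling, and it is the offline counterpart of online TSP~\cite{AFLST}.

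Much is known for special metrics. On a line the problem can be solved in polynomial time~\cite{PSMK}, and it becomes NP-hard when service times are added~\cite{Tsi}. On trees, ratio $2$~\cite{KNI} has been improved several times (see, e.g.,~\cite{BL}), and there are approximation schemes if the number of leaves is bounded~\cite{AS}.

For general metrics the standard algorithm treats time and space separately. It waits for the last release, and then follows an $\alpha$-approximate TSP tour. The waiting time and the length of a shortest tour are both lower bounds on the optimum, so the ratio is $1+\alpha$. With the algorithm of Christofides~\cite{Chr} and Serdyukov~\cite{Ser} this is $5/2$, a bound that goes back at least to Nagamochi, Mochizuki, and Ibaraki~\cite{NMI}. The advances on TSP~\cite{KKO,GKL} lower it by about $10^{-34}$. We are not aware of any guarantee below $1+\alpha$.

Online, the known bounds are weaker still. For the closed version, Ausiello, Feuerstein, Leonardi, Stougie, and Talamo~\cite{AFLST} showed that the optimal deterministic competitive ratio is $2$ if running time is unrestricted, and they achieved $3$ in polynomial time. Ascheuer, Krumke, and Rambau~\cite{AKR} improved the polynomial-time ratio to $(7+\sqrt{13})/4\approx 2.651$.

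Letting the salesman stand still for as long as an entire optimal schedule looks wasteful. But an early start helps only if it shortens the route that remains, and this raises the following question.
\begin{center}
Can the time before the last release be used to obtain a ratio better than $1+\alpha$?
\end{center}
We show that it can.

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, TSP with release dates has a deterministic polynomial-time $(7/3+\eps)$-approximation algorithm.
\end{theorem}

The theorem extends to a free end vertex and to service times; see Section~\ref{sec:prelim}. Our second result brings the online ratio down to what the standard algorithm achieves offline.

\begin{theorem}\label{thm:online}
For every fixed $\eps>0$, closed online TSP has a deterministic $(5/2+\eps)$-competitive algorithm that spends polynomial time per request.
\end{theorem}

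Both proofs rest on the work of Traub, Vygen, and Zenklusen~\cite{TVZ}. We take from them the notion of an interface, the guessing of long edges, the dynamic program over cuts of a laminar family that an optimal solution crosses only a few times, and the repeated boosting of a weak algorithm. Li recently obtained reductions in the same spirit for prize-collecting and asymmetric path problems~\cite{Li1,Li2}. Theorem~\ref{thm:online} is a short application of two theorems of~\cite{TVZ}. For Theorem~\ref{thm:main} we need a version of the framework with time slots, which we prove in full, and a new algorithm for small diameter.

That algorithm combines two known tools: Bird's cost allocation for spanning trees~\cite{Bird,GH}, and prize-collecting trees that are no more expensive than prize-collecting routes~\cite{BJFJ,CGRT,PS}. Completing a partial route by a cheap forest and a parity correction is also the pattern of recent algorithms for Ordered TSP~\cite{AMN,BFMS}.

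\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and reverses time. Section~\ref{sec:overview} explains the approach, defines our auxiliary problem, and derives a Boosting Theorem from two statements. These are proved in Sections~\ref{sec:small} and~\ref{sec:dp}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:basic} supplies the weak algorithm from which the boosting starts. The online result is in Section~\ref{sec:online}, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We identify a metric space with its complete graph, and write $n=|V|$ and $[m]=\{1,\dots,m\}$. Edge sets are multi-sets, and $+$ denotes their union with multiplicities. For an edge set $F$, we write $\odd(F)$ for its set of odd-degree vertices and $F[U]$ for its edges with both ends in $U$. A \emph{$T$-join} is an edge set $F$ with $\odd(F)=T$. The cut of a vertex set $U$ is $\delta(U)$, and $\mst(U)$ is the length of a minimum spanning tree on $U$. A connected edge set with even degrees is identified with a closed walk.

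We use two standard facts about joins. A tree contains a $T$-join for every even subset $T$ of its vertices. If a closed walk of length $B$ visits all vertices of an even set $T$, then a shortest $T$-join has length at most $B/2$.

We also use the following theorem. It follows from~\cite{CGRT} or~\cite{PS}, and directly from the decomposition of solutions to the prize-collecting LP into trees~\cite{BJFJ,BN} (see also~\cite{BKN}).

\begin{theorem}\label{thm:pc}
Given a finite metric space $(Q,\ell)$, a root $o\in Q$, and penalties $\pi:Q\to\mathbb{Q}_{\ge0}$, one can compute in polynomial time a tree $Y$ containing $o$ such that, for every closed walk $P$ through $o$,
\[
\ell(Y)+\pi(Q\setminus V(Y))\le\ell(P)+\pi(Q\setminus V(P))\enspace.
\]
\end{theorem}

It is convenient to read schedules backwards. Let $P$ be a walk from $t$ to $s$ that visits all vertices, and let $a_P(v)$ be the length of $P$ up to its first visit of $v$. Define
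\begin{equation}\label{eq:value}
\mathrm{val}(P)=\max\Big\{\ell(P),\ \max_{v\in V}\big(r_v+a_P(v)\big)\Big\}\enspace.
\end{equation}
If we wait at $s$ until time $\mathrm{val}(P)-\ell(P)$ and then traverse $P$ in reverse, we are at $v$ at time $\mathrm{val}(P)-a_P(v)\ge r_v$. Conversely, reversing a schedule of makespan $M$ gives a walk with $\mathrm{val}(P)\le M$. So our task is to minimize~\eqref{eq:value}, and $\OPT$ denotes the minimum.

If the end is free, we try all choices of $t$. If each vertex $v$ needs an uninterrupted service of length $p_v$, we add copies of $s$ and $t$ with zero service time and zero release date as the new start and end. We then replace $\ell(u,v)$ by $\ell(u,v)+(p_u+p_v)/2$ for $u\neq v$, and $r_v$ by $r_v+p_v/2$. The new distances form a metric, and the makespan of every service order is unchanged.

\section{Overview of approach}\label{sec:overview}

\subsection{Key challenges and high-level approach}

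Suppose that $\OPT=1$. In reversed time, vertex $v$ has the deadline $1-r_v$, and an optimal walk meets all deadlines. We look for a walk of length at most $1+\beta$ that misses no deadline by more than $\beta$. A Christofides tour achieves $\beta=3/2$, and our goal is $\beta=4/3$.

Assume first that the diameter is negligible. Call a vertex \emph{early} if its deadline is below $1/2$. It suffices to find a closed walk of length $4/3$ through all early vertices, and a second closed walk through the remaining vertices, with total length $4/3+1/2$. We cut a Christofides tour into three arcs of length at most $1/2$, and reserve one of them for the second walk. Then we build a tree through the early vertices and attach all other vertices to this tree or to the arc. The first half of the optimal walk shows that the tree can be paid for with $1/2$. The second half would pay another $1/2$ for the attachments, but the best arc saves a third of that. Parity correction costs $1/2$. The sum is $1/2+1/3+1/2=4/3$.

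If the diameter is large, reaching the arc can cost more than we save. Here the idea of~\cite{TVZ} helps. A large diameter forces the optimal walk to spend a constant fraction of its length in cuts that it crosses only a few times. A dynamic program can guess those edges, and they cause no delay at all. What is left are sub-problems, to which we apply the same argument.

Two difficulties remain. First, the optimal walk can return to a sub-problem at several different times, and each visit has its own parity and connectivity requirements. A single tour through the sub-problem, which satisfies all connectivity requirements in~\cite{TVZ}, no longer does so. Second, the number of boundary vertices grows with the depth of the recursion, while the fraction guessed in each round must not shrink. We address both by growing moats around all boundary vertices. Either the moats are wide and we guess a fixed fraction of the walk, or a short tree connects the boundary vertices of each cluster. In the latter case we can afford a copy of this tree in every time slot.

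\subsection{Plans}

Fix a constant number $m$ of \emph{slots}. In the rest of this section and in Sections~\ref{sec:small}, \ref{sec:dp}, and~\ref{sec:basic}, distances between distinct vertices are positive integers. Each vertex $v$ has a \emph{class} $\kappa(v)\in[m]$, the last slot in which it may be served. We are also given an integer $\Lambda$ that bounds the length of the solutions we compete with.

\begin{definition}[interface]
An \emph{interface} on $W\subseteq V$ is a tuple $\Phi=(I_j,T_j,\cC_j)_{j\in[m]}$, where $T_j\subseteq I_j\subseteq W$, the set $T_j$ has even size, and $\cC_j$ is a partition of $I_j$. The sets $I_j$ may be empty. The vertices of $I=I_1\cup\dots\cup I_m$ are the \emph{terminals}, and $|I|$ is the \emph{size} of $\Phi$. The pair $(W,\Phi)$ is an \emph{instance}.
\end{definition}

\begin{definition}[plan]\label{def:plan}
Let $F=(F_1,\dots,F_m)$ be a tuple of edge sets on $W$. A vertex is \emph{$j$-active} if its component in $(W,F_j)$ meets $I_j$. We call $F$ a \emph{plan} for $(W,\Phi)$ if
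\begin{enumerate}
\item $\odd(F_j)=T_j$ for all $j$,
\item for all $j$, each set in $\cC_j$ lies in one component of $(W,F_j)$,
\item for all $j$, the ends of all edges of $F_j$ are $j$-active, and
\item each $v\in W$ is $j$-active for some $j\le\kappa(v)$.
\end{enumerate}
\end{definition}

Sums and restrictions of plans are taken slot by slot. When a plan is used as an edge set, we mean $F_1+\dots+F_m$. We write $\ell_{\le j}(F)=\ell(F_1)+\dots+\ell(F_j)$. As we do not know how an optimal solution distributes its length over the slots, our algorithms return several plans.

\begin{definition}[overhead]
An algorithm has \emph{overhead} $\eta$ if, for every instance, it returns a family of plans with the following property. For every plan $R$ with $\ell(R)\le\Lambda$, the family contains a plan $F$ with
\[
\ell_{\le j}(F)\le\ell_{\le j}(R)+\eta\cdot\ell(R)\qquad\text{for all }j\in[m]\enspace.
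\]
\end{definition}

An algorithm is \emph{efficient} if, for every fixed bound on the interface size, its running time is polynomial in $\Lambda$ and the input size.

\subsection{Iterative improvement of a basic algorithm}

\begin{theorem}\label{thm:basic}
There is an efficient algorithm with overhead $\eta_0=4m+5$.
\end{theorem}

The proof is in Section~\ref{sec:basic}. The next theorem lowers the overhead. It is essential that the constant $\gamma$ does not depend on the interface size.

\begin{theorem}[Boosting Theorem]\label{thm:boost}
Fix $\eps\in(0,1]$ and let $\gamma=\eps/(90m)$. If there is an efficient algorithm with overhead $\eta\le\eta_0$, then there is an efficient algorithm with overhead $\max\{4/3+\eps,\ (1-\gamma)\eta\}$.
\end{theorem}

\subsection{Proof outline of the Boosting Theorem}

A \emph{clustering} of an instance is a partition $\cQ$ of $W$ in which every part contains a terminal. Its parts are \emph{clusters}. A plan \emph{respects} $\cQ$ if none of its edges joins different clusters. We define
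\[
\spr(Q)=\mst(I\cap Q)+\max_{v\in Q}\ell(v,I\cap Q)\quad\text{and}\quad\spr(\cQ)=\sum_{Q\in\cQ}\spr(Q)\enspace.
\]
We first find a clustering whose clusters are almost connected by the unknown plan.

\begin{lemma}\label{lem:clusterings}
For fixed $\gamma>0$ and an instance with $W\ne\emptyset$, one can efficiently compute a list of clusterings with the following property. For every plan $R$ with $\ell(R)\le\Lambda$ there is an edge set $N$ with $\ell(N)\le\gamma\,\ell(R)$ such that the components of $(W,R+N)$ form a clustering on the list.
\end{lemma}

\begin{proof}
If $I=\emptyset$ there is no plan, so let $p=|I|\ge1$. For each $L\in\{0,\dots,\Lambda\}$, call an edge \emph{light} if its length is at most $\gamma L/p$. For each set $H$ of at most $p/\gamma$ edges, take the components of the graph formed by $H$ and the light edges. Put this partition on the list if it is a clustering.

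Given $R$, consider $L=\ell(R)$ and the set $H$ of edges of $R$ that are not light. Then $|H|\le p/\gamma$. Every component of $(W,R)$ contains a terminal, by Definition~\ref{def:plan}(iv), and lies in one part of the resulting partition. So this partition is a clustering, and at most $p-1$ light edges suffice to make each cluster connected. Their total length is at most $\gamma L$.
\end{proof}

The following two theorems deal with small and large spread, respectively.

\begin{theorem}\label{thm:small}
Given an instance and a clustering $\cQ$, one can efficiently compute a family of plans such that, for every plan $R$ respecting $\cQ$, some member $F$ satisfies
\[
\ell_{\le j}(F)\le\ell_{\le j}(R)+\tfrac43\,\ell(R)+10m\cdot\spr(\cQ)\qquad\text{for all }j\in[m]\enspace.
\]
\end{theorem}

\begin{theorem}\label{thm:large}
Fix $\gamma>0$ and suppose there is an efficient algorithm with overhead $\eta\le\eta_0$. Given an instance and a clustering $\cQ$, one can efficiently compute a family of plans with the following property. If $R$ is a plan with $\ell(R)\le\Lambda$ and $N$ is an edge set such that the components of $(W,R+N)$ are the clusters of $\cQ$, then some member $F$ satisfies
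\[
\ell_{\le j}(F)\le\ell_{\le j}(R)+\eta\Big((1+\gamma)\ell(R)+\ell(N)-\tfrac13\spr(\cQ)\Big)\qquad\text{for all }j\in[m]\enspace.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
If $W=\emptyset$, return the empty plan. Otherwise, apply Theorems~\ref{thm:small} and~\ref{thm:large} to each clustering from Lemma~\ref{lem:clusterings}, and return all plans found. Let $R$ be a plan with $\ell(R)\le\Lambda$, and take $N$ and $\cQ$ as in the lemma. If $\spr(\cQ)\le9\gamma\,\ell(R)$, the excess in Theorem~\ref{thm:small} is at most $(4/3+90m\gamma)\ell(R)=(4/3+\eps)\ell(R)$. Otherwise the excess in Theorem~\ref{thm:large} is at most $\eta(1+\gamma+\gamma-3\gamma)\ell(R)=(1-\gamma)\eta\,\ell(R)$.
\end{proof}

\section{Finding a good plan if the spread is small}\label{sec:small}

In this section we prove Theorem~\ref{thm:small}. We begin with the case of a single cluster in which every slot starts and ends at the same vertex.

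Let $Q\subseteq V$, $o\in Q$, and $\emptyset\ne J\subseteq[m]$. A \emph{system of round trips} is a tuple $P=(P_j)_{j\in J}$ of closed walks in $Q$ from $o$ to $o$, possibly without edges, such that every $v\in Q$ lies on $P_j$ for some $j\in J$ with $j\le\kappa(v)$. Slots outside $J$ have length zero.

\begin{lemma}\label{lem:core}
Let $\Delta=\max_{v\in Q}\ell(o,v)$. In polynomial time one can compute at most $3m$ systems of round trips such that, for every system $P$, one of them, $F$, satisfies
\[
\ell_{\le j}(F)\le\ell_{\le j}(P)+\tfrac43\,\ell(P)+3\Delta\qquad\text{for all }j\in[m]\enspace.
\]
\end{lemma}

\begin{proof}
Assume that $|Q|\ge2$ and that $\kappa(v)\ge\min J$ for all $v\in Q$. Otherwise the claim is trivial or no system exists.

\medskip\noindent\emph{The algorithm.}
Compute a minimum spanning tree on $Q$ and root it at $o$. For $v\ne o$ let $e_v$ be the edge from $v$ to its parent, and let $w_v=\ell(e_v)$. Put $w_o=0$. Compute a Christofides tour $C$ on $Q$. Give each vertex its position in $[0,\ell(C))$ along $C$, and split this interval into three half-open intervals of equal length. This partitions $Q$ into three \emph{arcs}. For each arc and each $k\in J$, call a vertex \emph{early} if its class is less than $k$, and do the following.

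\begin{enumerate}[label=\arabic*.,topsep=0.4em]
\item Let $Z$ be the closed walk that goes from $o$ to the first vertex of the arc, follows $C$ to its last vertex, and returns to $o$. If the arc is empty, $Z$ consists of $o$ alone.
\item Set $\pi_v=\ell(C)+1$ if $v$ is early. For the other vertices, set $\pi_v=0$ if $v\in V(Z)$, and $\pi_v=w_v$ otherwise. Let $Y$ be the tree from Theorem~\ref{thm:pc}.
\item Let $D=\{e_v: v\notin V(Y)\cup V(Z)\}$. Let $H$ be $Y+D$ together with a shortest $\odd(Y+D)$-join.
\item Put the component of $o$ in $H$ into slot $\min J$. Put $Z$ and all other components of $H$ into slot $k$.
\end{enumerate}

\medskip\noindent\emph{Feasibility.}
Comparing $Y$ with $C$ in Theorem~\ref{thm:pc} shows that $Y$ contains all early vertices. All degrees in $H$ are even, so the component of $o$ is a closed walk through all early vertices. Starting at any vertex and following parent edges in $D$, we reach $V(Y)\cup V(Z)$. Hence every other component of $(Q,H)$, including an isolated vertex, meets $V(Z)$. These components together with $Z$ form a closed walk through $o$. A vertex that is not visited in slot $\min J$ is therefore visited in slot $k$, and it is not early. So we obtain a system of round trips.

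\medskip\noindent\emph{Length.}
Let $P$ be a system and $B=\ell(P)>0$. Concatenating its walks in slot order gives a closed walk of length $B$ through all of $Q$. Thus $\ell(C)\le 3B/2$ and
\begin{equation}\label{eq:Z}
\ell(Z)\le\tfrac12B+2\Delta\enspace,
\end{equation}
and the join in step~3 has length at most $B/2$.

Let $k$ be the smallest index with $\ell_{\le k}(P)\ge B/2$. Then $k\in J$. Let $P'$ be the longest initial part of the concatenated walk that has length at most $B/2$. It contains all $P_j$ with $j<k$, and hence all early vertices. Let $S=Q\setminus V(P')$. After $P'$ and one more edge, the rest of the walk has length less than $B/2$, visits all of $S$, and ends at $o$. So $\mst(S\cup\{o\})\le B/2$.

Next we use the fact that the weights $w$ lie in the core of the spanning tree game~\cite{Bird,GH}, which is seen as follows. A spanning tree on $S\cup\{o\}$ together with the edges $e_v$ for $v\notin S\cup\{o\}$ connects $Q$. Therefore $w(Q)=\mst(Q)\le\mst(S\cup\{o\})+w(Q\setminus S)$, that is,
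\[
w(S)\le\mst(S\cup\{o\})\le\tfrac12B\enspace.
\]
One of the three arcs carries at least a third of $w(S)$. Consider the iteration with this arc and the index $k$. As $S$ has no early vertex, $\pi(S)\le\frac23w(S)\le B/3$. We apply Theorem~\ref{thm:pc} to $P'$, closed by an edge back to $o$, and obtain
\[
\ell(Y)+\ell(D)=\ell(Y)+\pi(Q\setminus V(Y))\le\tfrac12B+\Delta+\tfrac13B\enspace.
\]
Adding the join gives $\ell(H)\le\frac43B+\Delta$.

For $j<k$ we have $\ell_{\le j}(F)\le\ell(H)$, which is good enough. For $j\ge k$, inequality~\eqref{eq:Z} and the choice of $k$ give
\[
\ell_{\le j}(F)\le\ell(H)+\ell(Z)\le\tfrac12B+\tfrac43B+3\Delta\le\ell_{\le j}(P)+\tfrac43B+3\Delta\enspace.\qedhere
\]
\end{proof}

A spanning tree on the terminals lets us pass between plans and round trips.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Consider a cluster $Q$. Let $A$ be a minimum spanning tree on $I\cap Q$, choose $o\in I\cap Q$, and let $J=\{j: I_j\cap Q\ne\emptyset\}$. Both $\ell(A)$ and $\Delta=\max_{v\in Q}\ell(o,v)$ are at most $\spr(Q)$. If some $T_j\cap Q$ has odd size, no plan respects $\cQ$ and we stop. Otherwise, for $j\in J$, let $A_j$ consist of $A$ and a $\big((T_j\cap Q)\mathbin{\triangle}\odd(A)\big)$-join contained in $A$. Then $A_j$ connects $I\cap Q$, has $\odd(A_j)=T_j\cap Q$, and has length at most $2\,\spr(Q)$.

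We apply Lemma~\ref{lem:core} to $(Q,o,J)$. In each system obtained, we add $A_j$ to slot $j$ for all $j\in J$. We then form all combinations of one result per cluster and return those that are plans. There are at most $|I|$ clusters, so there are at most $(3m)^{|I|}$ combinations.

Let $R$ be a plan respecting $\cQ$, and fix a cluster $Q$. By Definition~\ref{def:plan}(iii), $R_j[Q]$ is empty for $j\notin J$. For $j\in J$, the set $P_j=R_j[Q]+A_j$ has even degrees. It is a closed walk through $o$ and all $j$-active vertices of $Q$, because each component of $R_j[Q]$ with an edge contains a terminal. So $P$ is a system of round trips, and each of its slots is at most $2\,\spr(Q)$ longer than the same slot of $R[Q]$.

Take the system that Lemma~\ref{lem:core} provides for $P$, and let $F^Q$ be the result of adding the sets $A_j$ to it. For all $j$,
\begin{align*}
\ell_{\le j}(F^Q)&\le\ell_{\le j}(R[Q])+\tfrac43\,\ell(R[Q])+\big(2m+\tfrac83m+3+2m\big)\spr(Q)\\
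&\le\ell_{\le j}(R[Q])+\tfrac43\,\ell(R[Q])+10m\cdot\spr(Q)\enspace.
\end{align*}
For $j\in J$, the edges of $F^Q_j$ are connected to all terminals in $Q$, and $\odd(F^Q_j)=T_j\cap Q$. Each set in $\cC_j$ lies in one cluster, since $R$ respects $\cQ$. Hence $F=\sum_QF^Q$ is a plan. Summing the inequalities over the clusters finishes the proof.
\end{proof}

\section{Iterative improvement via dynamic programming}\label{sec:dp}

We now prove Theorem~\ref{thm:large}. Let $\cL$ be a laminar family of non-empty vertex sets. Its \emph{width} is the largest number of pairwise disjoint members. Given an edge set $R$ and an integer $K$, a set $S\in\cL$ is \emph{thin} if at most $K$ edges of $R$ lie in $\delta(S)$. Let $R(\cL,K)$ consist of the edges of $R$ that lie in the cut of some thin set. Edges are counted with multiplicity throughout.

The following is the analogue for plans of the dynamic program in~\cite[Section~5]{TVZ}.

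\begin{theorem}\label{thm:dp}
Suppose there is an efficient algorithm $\cB$ with overhead $\eta\le\eta_0$, and fix $K$. Given an instance $(W,\Phi)$ and a laminar family $\cL$ on $W$ of width at most $|I|$, one can efficiently compute a family of plans such that, for every plan $R$ with $\ell(R)\le\Lambda$, some member $F$ satisfies
\[
\ell_{\le j}(F)\le\ell_{\le j}(R)+\eta\big(\ell(R)-\ell(R(\cL,K))\big)\qquad\text{for all }j\in[m]\enspace.
\]
\end{theorem}

\subsection{A laminar family of moats}

Our family comes from uniform moat growing, as in~\cite{GW}.

\begin{lemma}\label{lem:moats}
Given a clustering $\cQ$, one can compute in polynomial time a laminar family $\cL$ of width at most $|I|$ and weights $y\in\mathbb{R}_{\ge0}^{\cL}$ such that
\begin{enumerate}
\item each $S\in\cL$ is a non-empty proper subset of a cluster,
\item $\sum_{S:\,e\in\delta(S)}y_S\le\ell(e)$ for every edge $e$ inside a cluster, and
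\item $\sum_{S\in\cL}y_S\ge\frac13\spr(\cQ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each cluster $Q$ separately. Let $f(v)=\ell(v,I\cap Q)$. At time $x\ge0$, the \emph{groups} are the components of the graph on $I\cap Q$ that joins terminals at distance at most $2x$. The \emph{moat} of a group is the set of vertices in $Q$ within distance $x$ of the group. Moats at the same time are disjoint, and each moat is contained in a moat at every later time. So the moats form a laminar family. They change only at polynomially many times. We let $\cL$ contain all moats other than $Q$, and let $y_S$ be the total time during which $S$ is a moat. Then (i) holds, and the width is at most $|I|$ because each moat contains a terminal.

For (ii), let $e=\{u,v\}$ with $f(u)\le f(v)$, and put $x^*=(f(u)+\ell(e)+f(v))/2\ge f(v)$. The edge leaves no moat before time $f(u)$, and one moat at times in $[f(u),f(v))$. It leaves at most two moats at times in $[f(v),x^*)$. From time $x^*$ on, the terminals nearest to $u$ and $v$ are in the same group, so it leaves none. The total is at most $f(v)-f(u)+2(x^*-f(v))=\ell(e)$.

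For (iii), let $\mu$ be the total weight of the moats in $Q$. No moat equals $Q$ before time $\max_vf(v)$, so $\mu\ge\max_vf(v)$. Let $g(x)$ be the number of groups at time $x$. Kruskal's algorithm shows that $\mst(I\cap Q)=2\int_0^\infty(g(x)-1)\,dx$. No moat equals $Q$ while $g(x)\ge2$, so $\mst(I\cap Q)\le2\mu$. Together, $\spr(Q)\le3\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Apply Theorem~\ref{thm:dp} to the family from Lemma~\ref{lem:moats}, with $K=\lceil1/\gamma\rceil$. All edges of $R+N$ lie inside clusters, so property (ii) applies to them. By (i), every $S\in\cL$ is crossed by $R$ or by $N$. By (ii), the sets not crossed by $R$ have total weight at most $\ell(N)$, and the sets that are not thin have total weight at most $\ell(R)/K\le\gamma\,\ell(R)$. Each remaining set is crossed by an edge of $R(\cL,K)$. Using (ii) once more, and then (iii), we get
\[
\ell(R(\cL,K))\ge\tfrac13\spr(\cQ)-\ell(N)-\gamma\,\ell(R)\enspace.
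\]
Inserting this into Theorem~\ref{thm:dp} gives the claimed bound.
\end{proof}

\subsection{Combining partial plans}

\begin{definition}[induced interface]
Let $R$ be a plan for $(W,\Phi)$ and let $U\subseteq W$. The \emph{induced interface} $\Phi^U=(I^U_j,T^U_j,\cC^U_j)_{j\in[m]}$ is defined as follows. The set $I^U_j$ consists of $I_j\cap U$ and the vertices of $U$ incident to an edge of $R_j$ in $\delta(U)$. We set $T_j^U=\odd(R_j[U])$. The partition $\cC^U_j$ divides $I^U_j$ according to the components of $(U,R_j[U])$.
\end{definition}

A vertex of $T^U_j$ either has odd degree in $R_j$ or is incident to an edge of $R_j$ that leaves $U$. So $T^U_j\subseteq I^U_j$, and $\Phi^U$ is an interface on $U$.

\begin{lemma}\label{lem:combine}
Let $R$ be a plan for $(W,\Phi)$ and let $U\subseteq W$.
\begin{enumerate}[label=(\alph*)]
\item $R[U]$ is a plan for $(U,\Phi^U)$.
\item Let $U_0,\dots,U_q$ partition $U$, and let $X=(X_1,\dots,X_m)$ consist of the edges of $R[U]$ between different parts. If $F^i$ is a plan for $(U_i,\Phi^{U_i})$ for each $i$, then $F=X+F^0+\dots+F^q$ is a plan for $(U,\Phi^U)$.
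\item Every plan for $(W,\Phi^W)$ is a plan for $(W,\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions (i) and (ii) of Definition~\ref{def:plan} hold by construction. Take a path in $R_j$ from $v\in U$ to $I_j$, and follow it until it ends or is about to leave $U$. This gives a path in $R_j[U]$ from $v$ to $I^U_j$. Conditions (iii) and (iv) follow.

(b) Fix $j$. Since $\odd(F^i_j)=\odd(R_j[U_i])$ for all $i$, we have $\odd(F_j)=\odd(R_j[U])$, which is condition (i). Let $\bar I=\bigcup_iI_j^{U_i}$. This set consists of $I^U_j$ and the ends of the edges in $X_j$.

We claim that two vertices of $\bar I$ that are connected in $R_j[U]$ are also connected in $F_j$. A path between them in $R_j[U]$ splits into edges of $X_j$ and subpaths that stay within one part $U_i$. The two ends of such a subpath belong to the same set of $\cC_j^{U_i}$, so $F^i_j$ connects them. This proves the claim, and with it condition (ii).

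By (a), each vertex of $\bar I$ is connected to $I^U_j$ in $R_j[U]$. By the claim, it is $j$-active in $F$. Hence the ends of $X_j$ are $j$-active in $F$, and so is every vertex that is $j$-active in some $F^i$. This gives conditions (iii) and (iv).

(c) We have $I_j^W=I_j$ and $T_j^W=T_j$, and each set of $\cC_j$ is contained in a set of $\cC^W_j$.
\end{proof}

\subsection{The dynamic program}

Let $p=|I|$. We process the sets $U\in\cL\cup\{W\}$ in order of non-decreasing size. For each interface $\Psi$ on $U$ of size at most $p+K$, we build a list $\cT(U,\Psi)$ of plans for $(U,\Psi)$. To do so, we enumerate all combinations of
\begin{enumerate}[label=\arabic*.,topsep=0.4em]
\item pairwise disjoint proper subsets $U_1,\dots,U_q\in\cL$ of $U$, where $0\le q\le p$, and $U_0=U\setminus(U_1\cup\dots\cup U_q)$;
\item a tuple $X=(X_1,\dots,X_m)$ with at most $pK$ edges on $U$ in total;
\item for $i=1,\dots,q$, an interface $\Psi^i$ on $U_i$ of size at most $p+K$ and a plan $F^i\in\cT(U_i,\Psi^i)$;
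\item an interface $\Psi^0$ on $U_0$ of size at most $p+(p+1)K$ and a plan $F^0$ that $\cB$ returns for $(U_0,\Psi^0)$.
\end{enumerate}
We add $F=X+F^0+\dots+F^q$ to $\cT(U,\Psi)$ if it is a plan for $(U,\Psi)$, its length is at most $(1+\eta_0)\Lambda$, and the list does not yet contain a plan with the same vector $(\ell(F_1),\dots,\ell(F_m))$. In the end we return all members of the lists for $W$ that are plans for $(W,\Phi)$.

\subsection{Proof of Theorem~\ref{thm:dp}}

\subsubsection*{Running time}

Each list has at most $((1+\eta_0)\Lambda+1)^m$ entries. The family $\cL$ has $O(n)$ members. For fixed $m$, $p$, and $K$, there are polynomially many interfaces of the sizes considered and polynomially many tuples $X$. Each combination consists of a constant number of such choices, and $\cB$ is called only on interfaces of bounded size. So the algorithm is efficient.

\subsubsection*{Correctness}

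Let $R$ be a plan with $\ell(R)\le\Lambda$, and write $G=R(\cL,K)$. By Lemma~\ref{lem:combine}(c), the theorem follows from the case $U=W$ of the next claim.

\begin{claim}
If $U$ is thin or $U=W$, then $\cT(U,\Phi^U)$ contains a plan $F$ with
\[
\ell_{\le j}(F)\le\ell_{\le j}(R[U])+\eta\big(\ell(R[U])-\ell(G[U])\big)\qquad\text{for all }j\in[m]\enspace.
\]
\end{claim}

\begin{proof}
We use induction on $|U|$. At most $K$ edges of $R$ leave $U$, so $\Phi^U$ has size at most $p+K$. Let $U_1,\dots,U_q$ be the maximal thin proper subsets of $U$, and let $U_0$ be the rest of $U$. These sets are disjoint, so $q\le p$. Let $X$ consist of the edges of $R[U]$ between different parts. Each of them leaves some $U_i$ with $i\ge1$, so $X$ has at most $pK$ edges and is contained in $G$. An edge of $R$ that leaves $U_0$ also leaves $U$ or one of $U_1,\dots,U_q$. Hence $\Phi^{U_0}$ has size at most $p+(p+1)K$.

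For $i\ge1$, let $F^i\in\cT(U_i,\Phi^{U_i})$ be given by the induction hypothesis. By Lemma~\ref{lem:combine}(a), $R[U_0]$ is a plan for $(U_0,\Phi^{U_0})$. So $\cB$ returns a plan $F^0$ with $\ell_{\le j}(F^0)\le\ell_{\le j}(R[U_0])+\eta\,\ell(R[U_0])$ for all $j$. The algorithm considers $F=X+F^0+\dots+F^q$, and this is a plan for $(U,\Phi^U)$ by Lemma~\ref{lem:combine}(b).

A thin set that separates two vertices of $U$ is, by laminarity, a proper subset of $U$, and so lies in some $U_i$ with $i\ge1$. Thus $G[U_0]$ is empty, and
\[
G[U]=X+G[U_1]+\dots+G[U_q]\enspace,\qquad R[U]=X+R[U_0]+\dots+R[U_q]\enspace.
\]
Adding $\ell_{\le j}(X)$ to the bounds for $F^0,\dots,F^q$ now gives the claimed inequality. In particular, $\ell(F)\le(1+\eta_0)\Lambda$. So the list contains $F$ or a plan with the same slot lengths.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
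We may assume that $m=1/\eps$ is an integer. We show a ratio of $7/3+15\eps$, which suffices after rescaling $\eps$.

\medskip\noindent\emph{Boosting.}
Start with Theorem~\ref{thm:basic} and apply Theorem~\ref{thm:boost} a total of $\lceil\gamma^{-1}\ln\eta_0\rceil$ times. This is a constant number of rounds, after which the factors $1-\gamma$ have reduced $\eta_0$ to at most $1$. We obtain an efficient algorithm $\cB^*$ with overhead $4/3+\eps$. In each round the bound on the interface size changes from $p$ to $p+(p+1)K$, so it stays constant throughout.

\medskip\noindent\emph{Rounding.}
Let $M_0=\max\{\max_vr_v,\ \mst(V)\}$. Then $M_0\le\OPT\le3M_0$, and the case $M_0=0$ is trivial. By trying a constant number of values $M\ge M_0$, we may assume that $\OPT\le M\le(1+\eps)\OPT$. Put
\[
\sigma=\frac{\eps M}{n}\enspace,\qquad\hat\ell(u,v)=\Big\lfloor\frac{\ell(u,v)}{\sigma}\Big\rfloor+1\ \ (u\ne v)\enspace,\qquad\kappa(v)=\max\Big\{1,\Big\lceil\frac{M-r_v}{\eps M}\Big\rceil\Big\}\enspace,
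\]
and let $\Lambda=2nm$. Then $\hat\ell$ is a metric with positive integer values, $\ell\le\sigma\hat\ell\le\ell+\sigma$, and $\kappa(v)\in[m]$.

\medskip\noindent\emph{The algorithm.}
For every sequence of vertices $t=z_0,z_1,\dots,z_m=s$, consider the interface on $V$ with
\[
I_j=\{z_{j-1},z_j\}\enspace,\qquad T_j=\{z_{j-1}\}\mathbin{\triangle}\{z_j\}\enspace,\qquad\cC_j=\{I_j\}\enspace.
\]
Run $\cB^*$ on it with the metric $\hat\ell$. In each plan $F$ returned, Euler's theorem turns $F_j$ into a walk from $z_{j-1}$ to $z_j$ through all $j$-active vertices. Concatenating these walks gives a walk from $t$ to $s$. We output the best of these walks with respect to~\eqref{eq:value}. The running time is polynomial.

\medskip\noindent\emph{Analysis.}
Let $P^*$ be optimal for~\eqref{eq:value}. After shortcutting, it has at most $n$ edges. Assign each edge to the smallest slot $j\ge1$ such that $P^*$ has length at most $j\eps M$ up to and including this edge. Each slot then forms a subwalk $R_j$, possibly without edges, from some $z_{j-1}$ to some $z_j$. Since $a_{P^*}(v)\le M-r_v\le\kappa(v)\eps M$, the tuple $R$ is a plan for the corresponding interface. Moreover,
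\[
\sigma\,\hat\ell_{\le j}(R)\le j\eps M+n\sigma=(j+1)\eps M\enspace.
\]
For $j=m$ this gives $\sigma\hat\ell(R)\le(1+\eps)M$, and so $\hat\ell(R)\le\Lambda$. Hence $\cB^*$ returns a plan $F$ with
\[
\ell_{\le j}(F)\le\sigma\,\hat\ell_{\le j}(F)\le(j+1)\eps M+\big(\tfrac43+\eps\big)(1+\eps)M\le j\eps M+\big(\tfrac43+5\eps\big)M\enspace.
\]
The resulting walk $P$ has length at most $(7/3+5\eps)M$. It visits $v$ by the end of slot $\kappa(v)$, and $\kappa(v)\eps M\le M-r_v+\eps M$. Therefore $r_v+a_P(v)\le(7/3+6\eps)M$. Altogether, $\mathrm{val}(P)\le(7/3+6\eps)(1+\eps)\OPT\le(7/3+15\eps)\OPT$.
\end{proof}

\section{An algorithm with constant overhead}\label{sec:basic}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
We construct a single tuple $F$, and return it if it is a plan. If the construction fails, we return nothing. Suppose that a plan $R$ exists.

For each slot $j$, compute a $2$-approximate Steiner forest connecting each set of $\cC_j$~\cite{GW}, and discard components that do not meet $I_j$. Put two copies of this forest and a shortest $T_j$-join into slot $j$. As $R_j$ is feasible for both problems, these edges have length at most $5\,\ell(R_j)$. Lengths are positive, so the join is a forest whose leaves lie in $T_j$. Conditions (i)--(iii) of Definition~\ref{def:plan} now hold.

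For each $j\in[m]$, let $I_{\le j}=I_1\cup\dots\cup I_j$, and let $W_j$ be the set of vertices of class $j$ in $W$. If $W_j\ne\emptyset$, compute a shortest forest on $W_j\cup I_{\le j}$ in which each component contains exactly one vertex of $I_{\le j}$. This is a minimum spanning tree problem after contracting $I_{\le j}$. The set $R_1+\dots+R_j$ connects every vertex of $W_j$ to $I_{\le j}$. Doubling and shortcutting it shows that the forest has length at most $2\,\ell(R)$. For each component, choose $i\le j$ such that the component meets $I_i$, and add two copies of it to slot $i$.

This preserves conditions (i)--(iii) and establishes (iv). The total length is at most $(5+4m)\,\ell(R)$, which bounds $\ell_{\le j}(F)$ for every $j$.
\end{proof}

\section{Online TSP}\label{sec:online}

We use the model of~\cite{AFLST}. A server starts at an origin $o$ of a metric space in which any two points are joined by a shortest path, and it moves at speed at most one. A request becomes known at its release date. The server has to serve all requests and be back at $o$, without knowing which request is the last. Its completion time is compared with the offline optimum $\OPT$.

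Our algorithm returns to $o$ whenever a request arrives. We show that the edges guessed by the dynamic program pay for this return. We need the following consequence of~\cite{TVZ}. It is obtained by running the dynamic program of their Section~5 with the algorithm for bounded interfaces from their Section~6, which in turn is instantiated with Christofides' algorithm.

\begin{theorem}[\cite{TVZ}]\label{thm:tvz}
Fix $\beta>3/2$ and an integer $K$. Given a finite metric space and a laminar family $\cL$ of bounded width, one can compute in polynomial time a TSP tour $F$ such that $\ell(F)\le\beta\,\ell(R)-(\beta-1)\,\ell(R(\cL,K))$ for every TSP tour $R$.
\end{theorem}

For a finite set $V\ni o$, let $\TSP(V)$ be the length of a shortest tour, and let
\[
\Pi(V)=\max_{u,v\in V}\big(\ell(o,u)+\ell(u,v)+\ell(v,o)\big)\enspace.
\]

\begin{lemma}\label{lem:triangle}
For fixed $\eps>0$, one can compute in polynomial time a tour on $V$ of length at most $(3/2+\eps)\TSP(V)-\Pi(V)/2$.
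\end{lemma}

\begin{proof}
For $|V|\le2$ an optimal tour has length $\Pi(V)$ and satisfies the bound. Otherwise let $R$ be a shortest Hamiltonian cycle, and let $c_1=o$, $c_2$, $c_3$ attain the maximum in $\Pi(V)$. By the triangle inequality there are radii $\rho_1,\rho_2,\rho_3\ge0$ with $\rho_i+\rho_j=\ell(c_i,c_j)$ for $i\ne j$. Their sum is $\Pi(V)/2$.

Let $\cL$ consist of the balls $\{z\in V:\ell(c_i,z)\le x\}$ with $i\in[3]$ and $0\le x<\rho_i$. Weight each ball by the measure of the set of radii $x$ that define it. Balls with different indices $i$ are disjoint, so $\cL$ is laminar and has width at most three. Each ball is a non-empty proper subset of $V$, and the total weight is $\Pi(V)/2$.

Let $g_i(z)=\max\{0,\rho_i-\ell(c_i,z)\}$. The balls whose cut contains an edge $\{u,v\}$ have total weight $\sum_i|g_i(u)-g_i(v)|$. We claim that this is at most $\ell(u,v)$. Each point has at most one positive $g_i$. If only one index contributes, the claim holds because $g_i$ is $1$-Lipschitz. If $g_i(u)>0$ and $g_j(v)>0$ with $i\ne j$, the sum equals $\ell(c_i,c_j)-\ell(c_i,u)-\ell(c_j,v)\le\ell(u,v)$.

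Let $K=\lceil2/\eps\rceil$. The balls that are not thin have total weight at most $\ell(R)/K$. The cycle $R$ crosses each thin ball at least twice. Hence $\ell(R(\cL,K))\ge\Pi(V)-2\,\ell(R)/K$. Theorem~\ref{thm:tvz} with $\beta=3/2+\eps/2$ gives a tour of length at most
\[
\beta\,\ell(R)-\tfrac12\,\ell(R(\cL,K))\le\big(\tfrac32+\eps\big)\ell(R)-\tfrac12\Pi(V)\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $V$ contain $o$ and the requests released so far. At each release, the server goes to $o$ on a shortest path. It then follows the tour from Lemma~\ref{lem:triangle} for $V$, using shortest paths between consecutive points.

If the server is at a point $z$ on a shortest path between $u,v\in V$, then
\[
2\,\ell(o,z)\le\ell(o,u)+\ell(u,z)+\ell(z,v)+\ell(v,o)\le\Pi(V)\enspace.
\]
While it heads for $o$, its distance to $o$ decreases, and $\Pi(V)$ never decreases. So the server is always within distance $\Pi(V)/2$ of $o$. If the last release is at time $r$, it finishes by time
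\[
r+\tfrac12\Pi(V)+\big(\tfrac32+\eps\big)\TSP(V)-\tfrac12\Pi(V)\le\big(\tfrac52+\eps\big)\OPT\enspace,
\]
since both $r$ and $\TSP(V)$ are at most $\OPT$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have shown that the time before the last release can be used to lower the approximation ratio of TSP with release dates from $5/2$ to $7/3+\eps$. This does not determine the approximability of the problem, and we know no hardness bound beyond the one for TSP.

The reduction to small diameter loses only $\eps$. If the constant $4/3$ in Lemma~\ref{lem:core} is replaced by a smaller constant $\beta$, with any constant in front of $\Delta$, the same proof gives ratio $1+\beta+\eps$. Our construction uses only two slots in each cluster, so there may well be room for improvement. A natural target is ratio $2$, which the standard algorithm would achieve with an exact TSP solver.

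For the online problem, a gap remains between $5/2+\eps$ and the lower bound of $2$. The construction of Lemma~\ref{lem:core} does not carry over directly, because the vertices attached to the reserved arc depend on requests that are released later.

\end{document}
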